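\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\h}{\mathrm{h}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\db}[1]{[\![#1]\!]}

\title{Inhibition of the Rayleigh--Taylor Instability by Horizontal Magnetic Fields in Three-dimensional Inviscid MHD Fluids with Velocity Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Jiang and Zhao constructed global solutions of the three-dimensional inviscid, non-resistive MHD equations with velocity damping in a horizontally periodic slab, for a homogeneous fluid near a uniform field with closed lines. We study this problem with gravity, for an arbitrary stratification and an arbitrary nowhere vanishing horizontal field. We prove that the strict energy principle implies global existence and decay for small frozen-in perturbations. No Diophantine, symmetry or non-resonance condition is imposed. As a consequence, a horizontal field whose direction turns with height inhibits the Rayleigh--Taylor instability in three dimensions, which no field of constant direction can do. The critical field strength is sharp, and for a uniformly rotating field making at most one turn it is the one given by Suydam's criterion. The velocity and the magnetic perturbation decay like $t^{-1}$ and $t^{-1/2}$ in $L^\infty$, and these rates are optimal for sheared fields.
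\end{abstract}

\section{Introduction}

We consider an incompressible, inviscid, non-resistive magnetohydrodynamic (MHD) fluid with velocity damping and gravity in the slab $\Omega=\T^2\times(0,1)$, where $\T=\mathbb R/\mathbb Z$:
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla P+a\rho v=M\cdot\nabla M-\rho g e_3,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\qquad \dv v=\dv M=0,\\
(\rho,v,M)|_{t=0}=(\rho^0,v^0,M^0),\qquad v_3|_{\partial\Omega}=M_3|_{\partial\Omega}=0.
\end{cases}
\end{equation}
Here $\rho$, $v$, $M$ and $P$ are the density, velocity, magnetic field and total pressure. The constants $a>0$ and $g\geq0$ measure damping and gravity.

Every smooth density $\bar\rho(x_3)>0$ and every smooth horizontal field $\bar M=(m(x_3),0)$ define a rest state, with $\bar P'=-g\bar\rho$. We assume throughout that $m$ does not vanish on $[0,1]$, and write $m=|m|(\cos\theta,\sin\theta)$. The function $\theta'$ is the \emph{magnetic shear}. According to the energy principle \cite{BFKK}, linear stability is decided by the sign of
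\[
\mathcal W(\xi)=\int_\Omega\big(|\bar M\cdot\nabla\xi|^2-g\bar\rho'\xi_3^2\big)
\]
on \emph{admissible} displacements, that is, smooth divergence-free fields $\xi$ with $\xi_3|_{\partial\Omega}=0$. We call the rest state \emph{strictly stable} if, for some $\gamma>0$,
\begin{equation}\label{H}
\mathcal W(\xi)\geq\gamma\|\xi_3\|_{L^2}^2\quad\text{for all admissible }\xi.
\end{equation}

For homogeneous fluids with velocity damping, global solutions in two dimensions were obtained by Wu, Wu and Xu \cite{WWX} and by Du, Yang and Zhou \cite{DYZ}. Our starting point is the three-dimensional theorem of Jiang, Jiang and Zhao \cite{JJZ1}. It concerns frozen-in perturbations of a uniform field parallel to $e_1$. All field lines are then closed, and Poincar\'e's inequality along them gives exponential decay. On the torus $\T^3$, a Diophantine condition on a uniform field can replace this inequality; see \cite{ZZ}, and \cite{QWXZ} for compressible fluids. Stable stratification without a magnetic field was treated in two dimensions by Castro, C\'ordoba and Lear \cite{CCL}.

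A main motivation for this theory is to justify the magnetic inhibition of the Rayleigh--Taylor instability, which goes back to Kruskal and Schwarzschild \cite{KS}. For \eqref{mhd} in two dimensions, inhibition by a horizontal field was proved in \cite{JJZ2}. In three dimensions it is known for viscous fluids when the field lines are anchored in the walls \cite{JJ,W}. For viscous homogeneous fluids in two dimensions, non-uniform horizontal fields have been studied by Cai, Han and Zhao \cite{CHZ}.

In a three-dimensional slab, a horizontal field of constant direction cannot inhibit the instability, because field lines can be interchanged without being bent. The classical remedy is magnetic shear, whose linear theory is due to Suydam \cite{Su} and Newcomb \cite{N}; see also \cite{GP}. To our knowledge, no nonlinear result of this kind is available for \eqref{mhd}. The difficulty is that a sheared field is resonant on a dense set of planes: $k\cdot m(x_3)=0$ for some $k\in2\pi\mathbb Z^2\setminus\{0\}$. Thus $\bar M\cdot\nabla$ has no bounded inverse, whatever loss of derivatives is allowed. Moreover, solutions develop layers at these planes and are in general unbounded in $H^2$.

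\emph{We show that \eqref{H} alone implies nonlinear asymptotic stability for frozen-in perturbations.} We work in coordinates that follow the magnetic surfaces and are Eulerian within each of them. Such flux coordinates are familiar in equilibrium theory \cite{KK}.

\subsection{Reformulation in flux coordinates}

Following \cite{JJZ1,JJZ2}, we call the data \emph{frozen-in} if
\begin{equation}\label{frozen}
\rho^0\circ\zeta^0=\bar\rho,\qquad M^0\circ\zeta^0=\bar M\cdot\nabla\zeta^0
\end{equation}
for a volume-preserving diffeomorphism $\zeta^0=\mathrm{id}+\eta^0$ of $\overline\Omega$, with $\eta^0$ periodic and $\eta^0_3|_{\partial\Omega}=0$. The velocity $v^0$ is any divergence-free field tangent to $\partial\Omega$.

Let $\zeta=\mathrm{id}+\eta$ solve $\zeta_t=v\circ\zeta$, $\zeta|_{t=0}=\zeta^0$. Then \eqref{frozen} persists in time. The function $\psi=(\zeta^{-1})_3$ is transported by $v$ and is constant along $M$. As long as $\partial_3\psi>0$, its level sets are graphs
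\[
\{\psi=y\}=\{x_3=y+\sigma(t,x,y)\},\qquad x\in\T^2,\ y\in[0,1].
\]
We define $(u,B,w,q,F)(t,x,y)$ as the values of
\[
\big(v,\ M,\ \mathrm{id}-\zeta^{-1},\ P-\bar P,\ \nabla(P-\bar P)\big)
\]
at the point $(x,y+\sigma)$. In particular $w_3=\sigma$. We put
\[
\varrho=\bar\rho(y),\quad b=B-(m(y),0),\quad J=1+\sigma_y,\quad G=g\big(\bar\rho(y+\sigma)-\bar\rho(y)\big).
\]

\emph{For functions of $(t,x,y)$, the operators $\nabla$, $\dv$ and $\Delta$ act in $x$ only.} We write $\tn=(\nabla,\partial_y)$, $f_\h=(f_1,f_2)$, $f\cdot\nabla=f_\h\cdot\nabla$, and
\[
D=m(y)\cdot\nabla,\qquad D_B=B\cdot\nabla,\qquad D_t=\partial_t+u\cdot\nabla.
\]
With $\mathbf n=(-\nabla\sigma,1)$, the physical divergence of a field $f$ equals $J^{-1}\Dv f$, where
\[
\Dv f=J\dv f_\h+\mathbf n\cdot f_y=\dv(Jf_\h)+\partial_y(\mathbf n\cdot f).
\]
The chain rule turns \eqref{mhd} and \eqref{frozen} into
\begin{equation}\label{flux}
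\begin{cases}
D_tw=u,\qquad D_Bw=b,\qquad D_tb=D_Bu,\\
\varrho(D_tu+au)+F=D_Bb+Ge_3,\qquad \tn q=F+F_3\tn\sigma,\\
\Dv u=J_t+\dv(Ju_\h)=0,\qquad \Dv B=\dv(JB_\h)=0,\\
J=\det(I-\nabla w_\h),\qquad (\sigma,u_3,b_3,F_3)|_{y=0,1}=0.
\end{cases}
\end{equation}
The determinant identity holds because $\zeta^{-1}(x,y+\sigma)=(x-w_\h,y)$.

Let $A=(I-\nabla w_\h)^{-1}$. Then $u_\h=A\partial_tw_\h$, $b_\h=ADw_\h$ and $B_\h=Am$. Denote the mean in $x$ by $(\cdot)_\T$. Since $(J)_\T=1$ and $(JA)_\T=I$, we have
\begin{equation}\label{means}
(\sigma)_\T=0,\qquad (Jb_\h)_\T=0.
\end{equation}
Finally, for every function $f$ and every $y$,
\begin{equation}\label{skew}
\frac{d}{dt}\int_{\T^2}Jf\,dx=\int_{\T^2}JD_tf\,dx,\qquad \int_{\T^2}JD_Bf\,dx=0.
\end{equation}

\subsection{Main results}

We use the following notation.

(1) We set $\langle t\rangle=1+t$ and $s=s(t)=\langle t\rangle^{-1/2}$. Constants, including those implied by $\lesssim$, depend only on $a$, $g$, $\bar\rho$ and $m$. Integrals without limits are taken over $\T^2\times(0,1)$.

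(2) Let $\tau=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$. Then $f_\parallel=f_\h\cdot\tau$, $f_\perp=f_\h\cdot\nu$, $\partial_\parallel=\tau\cdot\nabla=D/|m|$ and $\partial_\perp=\nu\cdot\nabla$.

(3) The norms are
\[
\|f\|_n=\|f\|_{L^2_yH^n_x},\qquad |f|_n=\|f\|_{L^\infty_yH^n_x},
\]
\[
\db{f}_n=\|f\|_n+s\|f_y\|_n,\qquad [f]_n=|f|_n+s|f_y|_n.
\]

\begin{thm}\label{T1}
There is an absolute integer $N$ with the following property. If the rest state satisfies \eqref{H}, then there is $\delta_0>0$ such that, for all smooth frozen-in data with
\[
\|(\eta^0,v^0)\|_{H^{N+4}(\Omega)}\leq\delta\leq\delta_0,
\]
problem \eqref{mhd} has a unique global smooth solution. For all $t\geq0$ it satisfies
\begin{align}
\langle t\rangle\|v\|_{L^\infty}+\langle t\rangle^{1/2}\|(M-\bar M,\nabla v)\|_{L^\infty}+\|(\eta,\nabla(M-\bar M))\|_{L^\infty}&\lesssim\delta,\label{dec1}\\
\langle t\rangle\|(\rho-\bar\rho,\eta_3)\|_{L^2}+\langle t\rangle^{3/4}\|(\rho-\bar\rho,\eta_3)\|_{L^\infty}&\lesssim\delta.\label{dec2}
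\end{align}
\end{thm}

This yields the inhibition of the Rayleigh--Taylor instability, with a sharp threshold.

\begin{thm}\label{T2}
Let $g>0$ and $\max\bar\rho'>0$. Let $\bar M=\mu\bar M_0$ with $\mu>0$, where $\bar M_0$ is a horizontal field whose strength and shear do not vanish on $[0,1]$. Define $\mu_c\geq 0$ by
\[
\mu_c^2=\sup\Big\{g\int\bar\rho'\xi_3^2\ :\ \xi\text{ admissible},\ \int|\bar M_0\cdot\nabla\xi|^2=1\Big\}.
\]
Then $0<\mu_c<\infty$, and the following statements hold.
\begin{enumerate}
\item[(1)] If $\mu>\mu_c$, the conclusions of Theorem \ref{T1} hold.
\item[(2)] If $\mu<\mu_c$, there are frozen-in data, arbitrarily close to the rest state in $C^\infty$, for which $\|\rho(t)-\bar\rho\|_{L^1}$ stays bounded away from zero as long as the solution exists.
\item[(3)] If $\bar M_0=(\cos\kappa x_3,\sin\kappa x_3,0)$ with $0<|\kappa|\leq4\pi/\sqrt3$, then
\[
\mu_c^2\kappa^2=4g\max\bar\rho'.
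\]
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{H} holds for a homogeneous fluid and every field with nowhere vanishing shear, however weak (Lemma \ref{A1}). If $g\bar\rho'<0$ on $[0,1]$, it holds for every horizontal field, including uniform fields with a Liouville direction. We make no claim in the marginal cases, where $\mathcal W\geq0$ but \eqref{H} fails. These include $\mu=\mu_c$ and the rest state of \cite{JJZ1}.
\end{rem}

\begin{rem}
The rates in \eqref{dec1} are optimal when the shear is not identically zero. Choose $k\in2\pi\mathbb Z^2$ such that $k\cdot m$ has a simple zero in $(0,1)$. Put $\lambda=k\cdot m/\sqrt{\bar\rho}$ and $k^\perp=(-k_2,k_1,0)$, and let $K(t,\lambda)$ be the kernel of Lemma \ref{A2}. Then
\[
\eta=\delta K(t,\lambda)\cos(k\cdot x_\h)\,k^\perp,\qquad (\rho,v,M)=(\bar\rho,\ \eta_t,\ \bar M+\bar M\cdot\nabla\eta)
\]
is an exact frozen-in solution. For $\lambda^2t$ bounded and $t$ large, $K\sim a^{-1}e^{-\lambda^2t/a}$. Hence every rate in \eqref{dec1} is attained, and $\|M\|_{H^2}$ grows like $t^{1/4}$.
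\end{rem}

\begin{rem}
The frozen-in condition cannot be omitted. In the notation of the previous remark,
\[
M=\bar M+\delta(K_t+aK)\cos(k\cdot x_\h)k^\perp,\qquad v=-\delta\bar\rho^{-1}(k\cdot m)K\sin(k\cdot x_\h)k^\perp
\]
is also an exact solution, with $\rho=\bar\rho$. Here $\|M-\bar M\|_{L^\infty}$ does not decay, and the current grows like $t^{1/2}$.
\end{rem}

We now describe the proof. As in \cite{GT,JJZ1}, it couples estimates at two levels of regularity. At the high level we use only horizontal derivatives and allow polynomial growth. The deformation $\nabla w_\h$ need not decay, so the derivatives of $w$ are not suitable multipliers. We replace them by a corrected displacement whose divergence is small in $L^1_yL^2_x$. Also, \eqref{H} cannot be applied at the top order, since replacing $D_B$ by $D$ costs a derivative. Instead we prove a Hardy inequality with Suydam's constant for the perturbed field.

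At the low level we separate the solenoidal horizontal motion from the rest. The former decays like a one-dimensional heat flow along the field lines. The latter moves the magnetic surfaces, and \eqref{H} makes it decay faster. Since the slow motion is almost parallel to $m$, each nonlinear term gains a power of $t$. This gain absorbs the loss of derivatives, by interpolation with the high level.

Theorem \ref{T1} is proved in Section \ref{S2} and Theorem \ref{T2} in Section \ref{S3}. Section \ref{S4} contains the local theory. Two linear tools are collected in the appendix.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $N$ be a large odd integer, to be fixed in Section \ref{Sdec}. Put $n_0=(N+13)/2$ and $\e=\delta^{3/4}$. We consider a smooth solution of \eqref{flux} on $[0,T]$, and assume that $[f]_{n_0}\leq\e s^{p}$ for the following pairs:
\begin{equation}\label{B1}
\begin{array}{c|c|c|c|c|c|c|c}
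f&w_\h&\sigma_y&b_\h&\sigma,\,b_\perp,\,b_3,\,F&Db_\h&u_\h&u_\perp,\,u_3,\,Du_\h\\ \hline
p&0&0.48&1&1.48&1.95&2&2.15
\end{array}
\end{equation}
We also assume that
\begin{equation}\label{B2}
\|\sigma_y\|_{n_0}\leq\e s,\qquad \db{\sigma_y}_{n_0}\leq\e s^{0.98},\qquad \db{(\sigma,b_\perp)}_{n_0}\leq\e s^{1.9}.
\end{equation}
At $t=0$ all the norms of the solution used below are $O(\delta)$, by the inverse function theorem and the Neumann problem for the pressure. We shall recover \eqref{B1} and \eqref{B2} with $C\delta$ in place of $\e$, where $C$ is independent of $T$.

\subsection{Preliminary estimates}

We call a factor \emph{low} if it carries at most $(N+7)/2$ horizontal derivatives, and \emph{high} otherwise. Every Leibniz monomial below has at most one high factor. By \eqref{B1} and \eqref{flux}, low factors obey the pointwise bounds
\begin{equation}\label{low}
\begin{gathered}
w,\ \sigma_y,\ u_y,\ b_y,\ F_y=O(\e),\qquad w_y=O(\e/s),\\
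b,\ \sigma,\ F,\ Dw=O(\e s),\qquad u,\ w_t=O(\e s^2).
\end{gathered}
\end{equation}

\begin{lem}
Summing over $i,j\in\{1,2\}$, set
\begin{align*}
Q(f)&=J\big(\partial_if_j\partial_jf_i+(\dv f_\h)^2\big)+2\,\partial_yf_i\;\mathbf n\cdot\partial_if,\\
S&=\varrho^{-1}Q(B)+(\varrho^{-1})'\,\mathbf n\cdot D_Bb-Q(u).
\end{align*}
Then
\begin{equation}\label{press}
\Dv(F/\varrho)=\partial_y(G/\varrho)+S,
\end{equation}
and
\begin{equation}\label{Fy}
\begin{aligned}
\partial_yF_\h&=J\nabla F_3-\partial_yF_3\nabla\sigma,\\
|\mathbf n|^2\partial_yF_3&=J(\nabla\sigma\cdot\nabla F_3-\dv F_\h)+\varrho^{-1}\varrho'\,\mathbf n\cdot F+\varrho\,\partial_y(G/\varrho)+\varrho S.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
We have $\mathbf n\cdot B_y=-J\dv B_\h$, $D_BJ=-J\dv B_\h$ and $D_B\partial_i\sigma=\mathbf n\cdot\partial_iB$. Therefore
\[
\mathbf n\cdot\partial_y(D_BB)=-JD_B\dv B_\h+J(\dv B_\h)^2+2\partial_yB_i\;\mathbf n\cdot\partial_iB,
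\]
which gives $\Dv(D_BB)=Q(B)$. In the same way $\Dv(D_tu)=Q(u)$. Dividing the momentum equation by $\varrho$ and applying $\Dv$, we get \eqref{press}. The first line of \eqref{Fy} is the identity $\partial_y\nabla q=\nabla q_y$. Inserting it into \eqref{press} gives the second.
\end{proof}

\subsection{Horizontal estimates}

Define
\[
\mathcal D=\|(u,b,\sigma)\|_N^2,\qquad \mathcal E=\mathcal D+\|w_\h\|_N^2,\qquad \G^2=\mathcal D+s^2\mathcal E+\e^2.
\]
By the determinant identity in \eqref{flux},
\begin{equation}\label{top}
\|\sigma_y\|_{N-1}\lesssim\|w\|_N\lesssim\G/s.
\end{equation}
In this subsection $\partial^\alpha$ is a horizontal derivative of order $N$, and $\dot f=\partial^\alpha f$. Sums over $\alpha$ run over ordered $N$-tuples of directions, so that $\sum|\dot f|^2=|\nabla^Nf|^2$. A function is said to be $O(X)$ if its $L^2$ norm is $\lesssim X$. We introduce the corrected displacement
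\[
Z=(Z_\h,\dot\sigma),\qquad Z_\h=\sum_{\beta\leq\alpha,\ |\beta|>N/2}\binom\alpha\beta\partial^{\alpha-\beta}A\;\partial^\beta w_\h.
\]

\begin{lem}
We have
\begin{gather}
\varrho(D_t\dot u+a\dot u)+\dot F-D_B\dot b-g\varrho'\dot\sigma e_3=O(\e s\G),\qquad D_t\dot b-D_B\dot u=O(\e\G),\label{comm}\\
Z=\dot w+O(\e\|w\|_N),\qquad D_tZ=\dot u+O(\e s\G),\qquad D_BZ=\dot b+O(\e\G),\label{Z}\\
\|\dv(JZ_\h)+\dot\sigma_y\|_{L^1_yL^2_x}\lesssim\e\G.\label{divZ}
\end{gather}
\end{lem}
\begin{proof}
Leibniz's rule and \eqref{low} give \eqref{comm}, the first relation in \eqref{Z}, and the vertical components of the other two.

Apply $\partial^\alpha$ to $u_\h=A\partial_tw_\h$, and let $\beta$ count the derivatives falling on $\partial_tw_\h$. Low derivatives of $A_t$ are bounded by $C\e s^2$. Hence the terms with $|\beta|>N/2$ add up to $\partial_tZ_\h+O(\e s^2\|w\|_N)$. The terms with $0<|\beta|<N/2$ are $O(\e s^2\|w\|_N)$. Up to the same error, the term with $\beta=0$ equals
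\[
A(\nabla\dot w_\h)A\partial_tw_\h=A(u\cdot\nabla)\dot w_\h,
\]
and so does $u\cdot\nabla Z_\h$. By \eqref{top}, $D_tZ_\h=\dot u_\h+O(\e s\G)$. The same computation for $b_\h=ADw_\h$ has errors $O(\e s\|w\|_N)$, and completes the proof of \eqref{Z}.

Next, $J=1-\dv w_\h+\det\nabla w_\h$ and $JA=I-\operatorname{adj}\nabla w_\h$. The Leibniz expansion of the determinant is symmetric under $\beta\leftrightarrow\alpha-\beta$, and $N$ is odd. Piola's identity therefore gives
\[
\dot\sigma_y=-\dv\sum_{|\beta|>N/2}\binom\alpha\beta\partial^{\alpha-\beta}(JA)\,\partial^\beta w_\h=-\dv(JZ_\h+R).
\]
Each term of $R$ contains a low derivative of $\sigma_y$ and has $|\beta|\leq N-1$. Thus
\[
\|\dv R\|_{L^1_yL^2_x}\lesssim\|\sigma_y\|_{n_0}\|w\|_N\lesssim\e\G
\]
by \eqref{B2} and \eqref{top}.
\end{proof}

\begin{lem}\label{LP}
We have $\|F\|_N\lesssim\G$ and
\[
\Big|\int J\dot F\cdot\dot u\Big|+\Big|\int J\dot F\cdot Z\Big|\lesssim\e\G^2.
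\]
\end{lem}
\begin{proof}
Put $\G_1=\G+\|F\|_N$, and let $\pi=\dot q-F_3\dot\sigma$ be Alinhac's good unknown \cite{Al}. Differentiating $\tn q=F+F_3\tn\sigma$, we find
\[
\tn\pi=\dot F+\dot F_3\tn\sigma-\dot\sigma\tn F_3+\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta F_3\,\tn\partial^{\alpha-\beta}\sigma.
\]
By \eqref{low} and \eqref{top},
\begin{equation}\label{pi}
\nabla\pi=\dot F_\h+O(\e s\G_1),\qquad \pi_y=J\dot F_3+O(\e\G_1).
\end{equation}
Let $f=u$ or $f=F/\varrho$. The field $Y=\big(\partial_y(\dot\sigma f_\h),-\dv(\dot\sigma f_\h)\big)$ is divergence-free in $(x,y)$ and tangent to the walls. Subtracting it removes the terms with $N+1$ derivatives on $\sigma$:
\[
\partial^\alpha(Jf_\h,\ \mathbf n\cdot f)-Y=(J\dot f_\h,\ \dot f_3)+O(\e\G_1).
\]
Since $\mathbf n\cdot f=0$ on the walls, integration by parts and \eqref{pi} give
\begin{equation}\label{weak}
-\int\pi\,\partial^\alpha\Dv f=\int J\dot f\cdot\dot F+O(\e\G_1^2).
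\end{equation}

We use \eqref{weak} with $f=F/\varrho$, and estimate its left side by \eqref{press}. Since $G=0$ on the walls, its contribution is $\lesssim\|\pi_y\|_0\|\sigma\|_N$. For $S$, write $\partial^\alpha=\partial_i\partial^{\alpha'}$ and move $\partial_i$ onto $\pi$. All monomials of $\partial^{\alpha'}S$ are $O(\G)$, except those of the form $c\,\partial_y\varphi$ with $\varphi$ a high derivative of $u$ or $b$ of order at most $N-1$. In these, $c$ is a low derivative of $\mathbf n\cdot\partial_ju$ or $\mathbf n\cdot\partial_jb$, multiplied by a smooth function of $y$. So $c$ vanishes on the walls, and $c$ and $\tn c$ are bounded. Hence
\[
\Big|\int\partial_i\pi\,c\,\varphi_y\Big|=\Big|\int\pi_y\,\partial_i(c\varphi)-\int\partial_i\pi\,c_y\varphi\Big|\lesssim\G_1\G.
\]
Summing over $\alpha$, we get $\|\nabla^NF\|_0^2\lesssim\G_1\G+\e\G_1^2$. As $\|F\|_0\leq\e$, it follows that $\G_1\lesssim\G$.

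The estimate with $\dot u$ is now \eqref{weak} with $f=u$. Finally, \eqref{pi} and $\|Z_\h\|_0\lesssim\G/s$ give
\[
\int J\dot F\cdot Z=-\int\big(\pi-(\pi)_\T\big)\big(\dv(JZ_\h)+\dot\sigma_y\big)+O(\e\G^2).
\]
We conclude by \eqref{divZ} and the bound $\|\pi-(\pi)_\T\|_{L^\infty_yL^2_x}\lesssim\|\tn\pi\|_0\lesssim\G$.
\end{proof}

The next lemma transfers the stability of the rest state to the perturbed field.

\begin{lem}\label{LC}
There is $c>0$ such that
\[
\int J\big(|\nabla^Nb|^2-g\varrho'|\nabla^N\sigma|^2\big)\geq c\|(b,\sigma)\|_N^2-C\e\G^2-C\e^2.
\]
\end{lem}
\begin{proof}
Let $H$ be a horizontal derivative of $\sigma$ of order $N-1$. Put
\[
\ell=|m|\theta'\nu,\qquad \mathcal R=\|b\|_{N-1}\|\sigma\|_N+\e\G^2.
\]
Differentiating $J\dv b_\h=-D_B\sigma_y$ and $D_B\sigma=b_3$, we obtain
\begin{equation}\label{Hrel}
\sum_H\|D_BH_y\|_0^2\leq\|\nabla^Nb\|_0^2+C\e\G^2,\qquad \|(DH,D_BH)\|_0\lesssim\|b\|_{N-1}+\e\G.
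\end{equation}
Let $I=\int D_BH_y\;\ell\cdot\nabla H$. Two integrations by parts in $x$ give
\[
I=\int\ell\cdot\nabla H_y\;D_BH+O\big(\|\nabla b\|_{L^\infty}\|H_y\|_0\|\nabla H\|_0\big),
\]
and the error is $O(\e\G^2)$. Since $H=0$ on the walls, $\int\partial_y(D_BH\;\ell\cdot\nabla H)=0$. Therefore
\[
2I=-\int(B_y\cdot\nabla H)(\ell\cdot\nabla H)-\int D_BH\;\ell'\cdot\nabla H+O(\e\G^2).
\]
Now $\partial_yB_\h=|m|'\tau+\ell+\partial_yb_\h$. So \eqref{low} and \eqref{Hrel} yield $2I=-\int|\ell\cdot\nabla H|^2+O(\mathcal R)$. Expanding $\int|D_BH_y+\frac12\ell\cdot\nabla H|^2\geq0$, we get
\[
\int|D_BH_y|^2\geq\frac14\int|\ell\cdot\nabla H|^2-C\mathcal R\geq\frac14\int|m|^2\theta'^2|\nabla H|^2-C'\mathcal R.
\]
We sum over $H$, and use \eqref{Hrel} and Suydam's inequality \eqref{suydam}:
\[
\int\big(|\nabla^Nb|^2-g\varrho'|\nabla^N\sigma|^2\big)\geq\gamma\|\nabla^N\sigma\|_0^2-C\mathcal R.
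\]
The left side is also at least $\|\nabla^Nb\|_0^2-C\|\nabla^N\sigma\|_0^2$. A convex combination of the two bounds controls both $\nabla^Nb$ and $\nabla^N\sigma$. To finish, use $|J-1|\lesssim\e$, $\|(b,\sigma)\|_0\lesssim\e$, and $\|b\|_{N-1}\leq\vartheta\|b\|_N+C_\vartheta\e$ with a small fixed $\vartheta$.
\end{proof}

\begin{pro}\label{Ptop}
On $[0,T]$ we have $\|(u,b,w,F)\|_N\lesssim\e\langle t\rangle^{1/2}$.
\end{pro}
\begin{proof}
Multiply the equations \eqref{comm} by $J\dot u$ and $J\dot b$ respectively. Separately, multiply the first of them by $JZ$. By \eqref{skew}, \eqref{Z} and Lemma \ref{LP},
\begin{gather*}
\frac12\frac d{dt}\int J\big(\varrho|\dot u|^2+|\dot b|^2-g\varrho'\dot\sigma^2\big)+a\int J\varrho|\dot u|^2=O(\e\G^2),\\
\frac d{dt}\int J\varrho\Big(\dot u\cdot Z+\frac a2|Z|^2\Big)+\int J\big(|\dot b|^2-g\varrho'\dot\sigma^2-\varrho|\dot u|^2\big)=O(\e\G^2).
\end{gather*}
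Add $2/a$ times the first identity to the second, and sum over $\alpha$. Let $\widetilde{\mathcal E}$ be the resulting differentiated quantity plus a large multiple of $\e^2$. The form $a^{-1}|\dot u|^2+\dot u\cdot Z+\frac a2|Z|^2$ is positive definite. So Lemma \ref{LC} and \eqref{Z} show that $\widetilde{\mathcal E}$ is equivalent to $\mathcal E+\e^2$, and that
\[
\frac d{dt}\widetilde{\mathcal E}+c\mathcal D\leq C\e\langle t\rangle^{-1}\widetilde{\mathcal E}+C\e^2.
\]
For $C\e\leq1/2$ this gives $\widetilde{\mathcal E}\lesssim\e^2\langle t\rangle$. The bound for $F$ follows from Lemma \ref{LP}.
\end{proof}

\subsection{Estimates of the vertical derivative}

\begin{pro}\label{Pnor}
On $[0,T]$ we have $|(u,b,w,F)|_{N-2}+|\partial_y(u,b,w,F)|_{N-2}\lesssim\e\langle t\rangle^9$.
\end{pro}
\begin{proof}
Fix $y$ and $n\in\{N-1,N-2\}$. With norms taken on $\T^2$, put
\[
X=\|(u,b,w,F)\|_{H^{n+1}},\qquad Y^2=\sum_{|\beta|\leq n}\int_{\T^2}J\big(\varrho|\partial^\beta u_y|^2+|\partial^\beta b_y|^2\big)dx.
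\]
We have $\|\sigma_y\|_{H^n}\lesssim X$. By \eqref{Fy} and \eqref{low}, $\|F_y\|_{H^n}\lesssim X+\e sY$. Differentiating \eqref{flux} in $y$ gives
\begin{align*}
\varrho(D_t+a)u_y-D_Bb_y&=B_y\cdot\nabla b-\varrho u_y\cdot\nabla u-F_y+G_ye_3-\frac{\varrho'}{\varrho}(D_Bb-F+Ge_3),\\
D_tb_y-D_Bu_y&=B_y\cdot\nabla u-u_y\cdot\nabla b,\\
D_tw_y&=u_y-u_y\cdot\nabla w.
\end{align*}
We perform $H^n$ estimates using \eqref{skew} and \eqref{low}. The first two equations give
\[
\frac d{dt}Y^2+c\|u_y\|_{H^n}^2\lesssim\e s\|u_y\|_{H^n}Y+\e s^2Y^2+XY.
\]
After absorbing the first term on the right, we get $Y\lesssim\langle t\rangle(\delta+\int_0^tX)$. The third equation gives
\[
\frac d{dt}\|w_y\|_{H^n}\lesssim\e s^2\|w_y\|_{H^n}+Y+X/s.
\]
Altogether,
\begin{equation}\label{surf}
\|\partial_y(u,b,w,F)\|_{H^n}\lesssim\langle t\rangle^3\Big(\delta+X+\int_0^tX\Big).
\end{equation}
For $n=N-1$, take the $L^2_y$ norm of \eqref{surf}. Proposition \ref{Ptop} and the embedding $H^1_y\subset L^\infty_y$ give $|(u,b,w,F)|_{N-1}\lesssim\e\langle t\rangle^5$. For $n=N-2$, the supremum of \eqref{surf} over $y$ then gives the claim.
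\end{proof}

\subsection{Decay estimates}\label{Sdec}

By Proposition \ref{Pnor} and the determinant identity, every norm in \eqref{B1} and \eqref{B2} is $\lesssim\e\langle t\rangle^9$ at the order $N-3$. Let $L$ be an integer. We interpolate between the orders $n_0$ and $N-3$. If $N$ is large in terms of $L$, then \eqref{B1} and \eqref{B2} hold at the order $n_0+L$, with $\e$ replaced by $C\e$ and each exponent lowered by $10^{-3}$.

The argument below has finitely many steps, and each loses a number of horizontal derivatives that is independent of $N$. We let $L$ be the total loss, and then fix $N$. The index $*$ stands for the order available at the current step. It always lies between $n_0$ and $n_0+L$.

\medskip
\emph{Step 1. The nonlinear terms.} We write \eqref{flux} in the form
\begin{equation}\label{lin}
\begin{gathered}
\varrho(\partial_t+a)u_\h+\nabla q=Db_\h+N_1,\qquad \partial_tb_\h=Du_\h+N_2,\\
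\varrho(\partial_t+a)u_3+q_y=D^2\sigma+g\varrho'\sigma+N_3,\\
\dv u_\h=-\sigma_{yt}-e_u,\qquad \dv b_\h=-D\sigma_y-e_b.
\end{gathered}
\end{equation}
Here $e_u=\dv(\sigma_yu_\h)$, $e_b=\dv(\sigma_yb_\h)$, and
\begin{align*}
N_1&=b\cdot\nabla b_\h-\varrho u\cdot\nabla u_\h+F_3\nabla\sigma,\qquad N_2=b\cdot\nabla u_\h-u\cdot\nabla b_\h,\\
N_3&=D(b\cdot\nabla\sigma)+b\cdot\nabla b_3-\varrho u\cdot\nabla u_3+F_3\sigma_y+G-g\varrho'\sigma.
\end{align*}
We split $\dv N_1-De_b=\Phi+D\Psi$, where
\begin{align*}
\Phi&=\partial_\perp\big(b_\perp\partial_\perp b_\perp-b_\perp\partial_\parallel b_\parallel-\varrho u\cdot\nabla u_\perp+F_3\partial_\perp\sigma\big),\\
\Psi&=|m|^{-1}\big(N_{1\parallel}+\partial_\perp(b_\parallel b_\perp)\big)-e_b.
\end{align*}

The identities $Dw=b-b\cdot\nabla w$ and $D\sigma_y=-J\dv b_\h-b\cdot\nabla\sigma_y$, together with the evolution equations, extend the table \eqref{B1} as follows:
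\[
\begin{array}{c|c|c|c|c}
f&Dw&\dv b_\h,\ D\sigma_y,\ u_t&D^2\sigma_y&\dv u_\h,\ \sigma_t,\ \sigma_{yt}\\ \hline
p&1&1.48&1.95&2.15
\end{array}
\]
We now expand $f\cdot\nabla=f_\parallel\partial_\parallel+f_\perp\partial_\perp$ and add exponents, using
\[
[f_1f_2]_*\lesssim[f_1]_*[f_2]_*,\qquad \db{f_1f_2}_*\lesssim[f_1]_*\db{f_2}_*,\qquad \db{f}_*\leq[f]_*.
\]
For example,
\[
De_b=Db\cdot\nabla\sigma_y+\sigma_y\dv Db_\h+b_\parallel\partial_\parallel D\sigma_y+b_\perp\partial_\perp D\sigma_y+D\sigma_y\dv b_\h.
\]
In the norm $\db{\cdot}_*$ these terms have the exponents $2.93$, $2.93$, $2.95$, $2.96$ and $2.96$. We allow $0.01$ for the interpolation losses, and use $\e^2\leq\delta$. The result is that the following norms are $\lesssim\delta s^p$, with $p$ as shown:
\begin{equation}\label{NL1}
\begin{array}{c|c|c|c|c|c}
&\det\nabla w_\h&b\cdot\nabla w_\h&u\cdot\nabla w_\h&N_1,\ b\cdot\nabla\sigma&N_2,\ u\cdot\nabla\sigma\\ \hline
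[\cdot]_*&0.99&1.47&2.14&2.47&3.14
\end{array}
\end{equation}
\begin{equation}\label{NL2}
\begin{array}{c|c|c|c|c}
&e_b,\ \Psi&De_b,\ D\Psi&e_u&\Phi\\ \hline
[\cdot]_*&1.95&2.42&2.62&2.95\\
{\db{\cdot}_*}&2.45&2.92&3.12&3.37
\end{array}
\end{equation}
Using the first bound of \eqref{B2} for the products $F_3\sigma_y$ and $\sigma_yu_t$, we also get
\begin{equation}\label{NL3}
\|(N_3,\ \partial_te_u,\ \partial_t(u\cdot\nabla\sigma))\|_*\lesssim\delta s^{2.47}.
\end{equation}

\medskip
\emph{Step 2. The solenoidal horizontal part.} Let $\PP$ be the Leray projection on $\T^2$, which preserves constants. Then
\begin{align*}
\partial_t\PP w_\h&=\PP u_\h-\PP(u\cdot\nabla w_\h),\\
\varrho(\partial_t+a)\PP u_\h&=D^2\PP w_\h+D\PP(b\cdot\nabla w_\h)+\PP N_1.
\end{align*}
By Lemma \ref{A2} and \eqref{NL1},
\begin{equation}\label{tor1}
[\PP w_\h]_*\lesssim\delta,\qquad [(D\PP w_\h,\PP u_\h,\PP b_\h)]_*\lesssim\delta s.
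\end{equation}
For the last component we used $b_\h=Dw_\h+b\cdot\nabla w_\h$.

The pair $(\phi,\chi)=(\PP b_\h,D\PP u_\h)$ solves \eqref{osc} with $f_0=\PP N_2$, $f_1=\PP N_1/\varrho$ and $f_2=0$. We apply Lemma \ref{A2} on $[t/2,t]$, and bound the data by \eqref{tor1}. This gives
\begin{equation}\label{tor2}
[D\PP b_\h]_*\lesssim\delta s^2,\qquad [D\PP u_\h]_*\lesssim\delta s^{2.47}.
\end{equation}
Integrating $\varrho(\partial_t+a)\PP u_\h=D\PP b_\h+\PP N_1$ and its mean, we obtain
\begin{equation}\label{tor3}
[\PP u_\h]_*\lesssim\delta s^2,\qquad [(u_\h)_\T]_*\lesssim\delta s^{2.47}.
\end{equation}
By \eqref{means}, $(b_\perp)_\T=-(\sigma_yb_\perp)_\T$. Moreover, a solenoidal field $f$ on $\T^2$ satisfies
\[
\Delta f_\perp=|m|^{-1}D(\partial_1f_2-\partial_2f_1).
\]
Hence \eqref{tor2} and \eqref{tor3} imply
\begin{equation}\label{tor4}
[(\PP b_\h)_\perp]_*\lesssim\delta s^{1.95},\qquad [(\PP u_\h)_\perp]_*\lesssim\delta s^{2.47}.
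\end{equation}

\medskip
\emph{Step 3. The remaining part in $L^2$.} Let $\Delta^{-1}$ annihilate horizontal means. Let $\mathcal H$ be the space of fields
\[
\xi^\varphi=(-\nabla\Delta^{-1}\varphi_y,\ \varphi)\in L^2,\qquad (\varphi)_\T=0,\quad\varphi|_{y=0,1}=0.
\]
It is a closed subspace of $L^2(\varrho\,dx\,dy)$. Denote the orthogonal projection onto it by $\Pi$. Let $\mathcal L$ be the self-adjoint operator on $\mathcal H$ associated with the form $\mathcal W$. It preserves each horizontal Fourier mode $k$ and has norm $\lesssim|k|^2$ there. By \eqref{H},
\begin{equation}\label{coer}
\|D\xi^\varphi\|_0^2+\|\varphi\|_0^2\lesssim\mathcal W(\xi^\varphi)\lesssim\|\mathcal L^{1/2}\xi^\varphi\|_0^2.
\end{equation}
For any field $f$,
\[
\int f\cdot\xi^\varphi=\int\big(\varphi_y\,\Delta^{-1}\dv f_\h+f_3\varphi\big).
\]
Suppose that $\dv f_\h=f^{(1)}+Df^{(2)}$. We integrate by parts in $y$ in the term with $f^{(1)}$, and in $x$ in the term with $f^{(2)}$. Duality and \eqref{coer} give
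\begin{equation}\label{dual}
\begin{aligned}
\|\Pi(f/\varrho)\|_n&\lesssim\|(\dv f_\h,f_3)\|_n,\\
\|\mathcal L^{-1/2}\Pi(f/\varrho)\|_n&\lesssim\|(\partial_yf^{(1)},f^{(2)},f_3)\|_n.
\end{aligned}
\end{equation}

Let $\xi=\xi^\sigma$ and $r=(\sigma_yu_\h,-u\cdot\nabla\sigma)$. The field $u+r=(Ju_\h,\sigma_t)$ differs from $\xi_t$ by a solenoidal horizontal field. By \eqref{lin},
\begin{equation}\label{mom}
\varrho(\partial_t+a)u+\tn q=D^2\xi+g\varrho'\sigma e_3+f,\qquad \dv f_\h=\Phi+D\Psi,\quad f_3=N_3.
\end{equation}
Therefore
\[
\xi_t=\Pi u+\Pi r,\qquad (\partial_t+a)\Pi u+\mathcal L\xi=\Pi(f/\varrho).
\]
Put $\mathcal N=(\Pi r,\Pi(f/\varrho))$. By \eqref{NL1}--\eqref{NL3} and \eqref{dual},
\[
\|\mathcal N\|_*\lesssim\delta s^{2.47},\qquad \|\mathcal L^{-1/2}\mathcal N\|_*\lesssim\delta s^{2.12},\qquad \|\mathcal L^{-1/2}(\xi,\Pi u)|_{t=0}\|_*\lesssim\delta.
\]
We use Duhamel's formula, the spectral theorem, and \eqref{kernel} with $\lambda=\mathcal L^{1/2}$. For $j=0,1$ we obtain
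\[
\|\mathcal L^{j/2}\xi\|_*\lesssim\delta s^{j+1}+\delta\int_0^t\langle t-t'\rangle^{-(j+1)/2}\langle t'\rangle^{-1.06}dt'\lesssim\delta s^{j+1}.
\]
For $\Pi u$ we use the bound on $\mathcal L^{-1/2}\mathcal N$ on $[0,t/2]$, and the bound on $\mathcal N$ on $[t/2,t]$:
\[
\|\Pi u\|_*\lesssim\delta s^3+\delta s^{2.47}\int_{t/2}^t\langle t-t'\rangle^{-1}dt'\lesssim\delta s^{2.46}.
\]
By \eqref{coer} and \eqref{lin}, these estimates imply
\begin{equation}\label{pol1}
\|\sigma_y\|_*\lesssim\delta s,\qquad \|(\sigma,D\sigma_y,D^2\sigma_y)\|_*\lesssim\delta s^2,\qquad \|\dv u_\h\|_*\lesssim\delta s^{2.46}.
\end{equation}

To estimate the pressure, write $u=(u+r)-r$ in \eqref{mom}, apply a horizontal derivative $\partial^\beta$, and test with $\varrho^{-1}\tn\partial^\beta q$. The field $u+r$ drops out, since it is divergence-free in $(x,y)$ and tangent to the walls. Hence
\[
\|\tn q\|_*\lesssim\big\|\big(D^2\xi,\ \sigma,\ \Phi+D\Psi,\ N_3,\ (\partial_t+a)e_u,\ (\partial_t+a)(u\cdot\nabla\sigma)\big)\big\|_*\lesssim\delta s^2.
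\]
The same bound holds for $F$. The linear part of $S$ involves only $\nabla b_3$, where $b_3=D\sigma+b\cdot\nabla\sigma$. Its nonlinear part is $\lesssim\delta s^{1.47}$ in the norm $|\cdot|_*$. So \eqref{Fy} gives
\begin{equation}\label{Fy2}
\|F_y\|_*\lesssim\|(F,\sigma,\sigma_y)\|_*+\delta s^{1.47},\qquad |F_y|_*\lesssim|(F,\sigma,\sigma_y)|_*+\delta s^{1.47}.
\end{equation}
In particular $\|F_y\|_*\lesssim\delta s$. From the inequality
\begin{equation}\label{agmon}
|f|_n^2\lesssim\|f\|_n\big(\|f\|_n+\|f_y\|_n\big)
\end{equation}
and the relation between $F$ and $\tn q$, we conclude that
\begin{equation}\label{pol2}
\|(F,\tn q)\|_*\lesssim\delta s^2,\qquad |(\sigma,F,\tn q)|_*\lesssim\delta s^{3/2}.
\end{equation}

\medskip
\emph{Step 4. The remaining part in $L^\infty$.} Put $\phi=\sigma_y$ and $\chi=-\dv u_\h$. By \eqref{lin},
\[
\phi_t=\chi-e_u,\qquad (\partial_t+a)\chi=\varrho^{-1}\big(D^2\phi+\Delta q-\Phi-D\Psi\big).
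\]
So $(\phi_y,\chi_y)$ solves \eqref{osc} with $f_0=-\partial_ye_u$, $f_1=-\partial_y(\Psi/\varrho)$ and
\[
f_2=(\varrho^{-1})'D^2\phi+\varrho^{-1}m'\cdot\nabla(2D\phi-\Psi)+\partial_y\big(\varrho^{-1}(\Delta q-\Phi)\big).
\]
By \eqref{NL2}, \eqref{pol1} and \eqref{pol2},
\[
\|(f_0,f_2)\|_*\lesssim\delta s^2,\qquad \|f_1\|_*\lesssim\delta s^{1.45},\qquad \|Df_1\|_*\lesssim\delta s^{1.92}.
\]
We apply Lemma \ref{A2} with $j=0,1$. We then apply it with $j=2$, after moving $Df_1$ into $f_2$. Absorbing the logarithms, we get
\[
\|\phi_y\|_*\lesssim\delta s^{-0.01},\qquad \|D\phi_y\|_*\lesssim\delta s^{0.99},\qquad \|(D^2\phi_y,\chi_y)\|_*\lesssim\delta s^{1.91}.
\]
We combine this with \eqref{pol1}, \eqref{agmon} and the identity $\partial_yD^j=D^j\partial_y+j\,m'\cdot\nabla D^{j-1}$. The result is
\begin{equation}\label{pol3}
|\phi|_*\lesssim\delta s^{0.49},\quad |D\phi|_*\lesssim\delta s^{1.49},\quad |D^2\phi|_*\lesssim\delta s^{1.95},\quad |\chi|_*\lesssim\delta s^{2.18}.
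\end{equation}
Now \eqref{NL2}, \eqref{pol2} and \eqref{pol3} give
\[
|(f_0,f_2)|_*\lesssim\delta s^{1.49},\qquad |f_1|_*\lesssim\delta s^{0.95},\qquad |Df_1|_*\lesssim\delta s^{1.42}.
\]
The same use of Lemma \ref{A2}, this time in the norm $|\cdot|_*$, yields
\[
|\phi_y|_*\lesssim\delta s^{-0.51},\qquad |D\phi_y|_*\lesssim\delta s^{0.49},\qquad |(D^2\phi_y,\chi_y)|_*\lesssim\delta s^{1.41}.
\]
Thus \eqref{pol3} holds with $[\cdot]_*$ in place of $|\cdot|_*$. We have also proved that
\begin{equation}\label{pol4}
\db{\sigma_y}_*\lesssim\delta s^{0.99},\qquad \db{(\sigma,D\sigma_y)}_*\lesssim\delta s^{1.99}.
\end{equation}

\medskip
\emph{Step 5. Closing the estimates.} We have $\dv w_\h=\det\nabla w_\h-\phi$ and $\dv b_\h=-D\phi-e_b$. By Steps 1 and 4,
\begin{gather*}
[\dv w_\h]_*\lesssim\delta s^{0.49},\qquad [\dv b_\h]_*\lesssim\delta s^{1.49},\qquad \db{\dv b_\h}_*\lesssim\delta s^{1.99},\\
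[\dv Db_\h]_*\lesssim\delta s^{1.95},\qquad [\dv u_\h]_*\lesssim\delta s^{2.18}.
\end{gather*}
Since $I=\PP+\nabla\Delta^{-1}\dv$, these bounds and \eqref{tor1}--\eqref{tor4} give all the required estimates of $w_\h$, $b_\h$ and $u_\h$. These include the estimates of $Db_\h$, $Du_\h$, $b_\perp$ and $u_\perp$.

By \eqref{Fy2}, \eqref{pol2} and \eqref{pol3}, $[(\sigma,F)]_*\lesssim\delta s^{1.49}$. The formulas
\[
b_3=D\sigma+b\cdot\nabla\sigma,\qquad u_3=\int_0^y(\chi-e_u)\,dy'+u\cdot\nabla\sigma
\]
give $[b_3]_*\lesssim\delta s^{1.49}$ and $[u_3]_*\lesssim\delta s^{2.18}$. Together with \eqref{pol1} and \eqref{pol4}, this proves the following statement.

\begin{pro}\label{Pclose}
Let $\delta$ be small, and let \eqref{B1} and \eqref{B2} hold on $[0,T]$. Then they hold with $C\delta$ in place of $\e$, where $C$ is independent of $T$. Moreover $\|\sigma\|_{n_0}\lesssim\delta s^2$ and $|\sigma|_{n_0}\lesssim\delta s^{3/2}$.
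\end{pro}

\subsection{Proof of Theorem \ref{T1}}

Let $[0,T^*)$ be the maximal interval of existence given by Proposition \ref{Ploc}. Consider the set of $T<T^*$ such that, on $[0,T]$, $\partial_3\psi>0$ and \eqref{B1}--\eqref{B2} hold. It contains $0$. It is closed in $[0,T^*)$, because \eqref{B1} keeps $\partial_3\psi=1/J$ close to $1$. If $C\delta\leq\e/2$, it is open by Proposition \ref{Pclose}. So the estimates hold on $[0,T^*)$.

In flux coordinates, $\partial_{x_3}=J^{-1}\partial_y$, the horizontal gradient is $\nabla-J^{-1}\nabla\sigma\,\partial_y$, and
\[
\rho-\bar\rho=\bar\rho(y)-\bar\rho(y+\sigma),\qquad M-\bar M=b+\big(m(y)-m(y+\sigma),0\big).
\]
Also, $\eta$ agrees with $w$ up to a change of variables with Jacobian $J$. Hence Proposition \ref{Pclose} gives \eqref{dec1} and \eqref{dec2}. It also bounds $\|(\rho,v,M)\|_{W^{1,\infty}}+\|\nabla P\|_{L^\infty}$. By Proposition \ref{Ploc}, $T^*=\infty$. \qed

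\section{Proof of Theorem \ref{T2}}\label{S3}

By Lemma \ref{A1}(1), $\|\xi_3\|_{L^2}\leq C\|\bar M_0\cdot\nabla\xi\|_{L^2}$ for admissible $\xi$. Hence $\mu_c<\infty$. Taking $\xi_3\not\equiv0$ supported where $\bar\rho'>0$ shows that $\mu_c>0$.

(1) If $\mu>\mu_c$, then
\[
\mathcal W(\xi)\geq(\mu^2-\mu_c^2)\|\bar M_0\cdot\nabla\xi\|_{L^2}^2\geq\gamma\|\xi_3\|_{L^2}^2
\]
for some $\gamma>0$. So Theorem \ref{T1} applies.

(2) Along smooth solutions of \eqref{mhd}, the energy
\[
E=\frac12\int\big(\rho|v|^2+|M|^2-|\bar M|^2\big)+g\int(\rho-\bar\rho)x_3
\]
satisfies $E'=-a\int\rho|v|^2\leq0$. For frozen-in solutions we change variables by $\zeta$. Since $\int\bar M\cdot(\bar M\cdot\nabla\eta)=0$, we get
\[
\int(|M|^2-|\bar M|^2)=\int|\bar M\cdot\nabla\eta|^2\geq0,\qquad \int(\rho-\bar\rho)x_3=\int\bar\rho\,\eta_3.
\]
Consequently $g\|\rho(t)-\bar\rho\|_{L^1}\geq-E(t)\geq-E(0)$.

If $\mu<\mu_c$, there is an admissible $\xi$ with $\mathcal W(\xi)<0$. Let $v^0=0$, and let $\zeta^0$ be the flow of $\xi$ at time $\delta$. Then
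\[
\eta^0=\delta\xi+\tfrac12\delta^2\,\xi\cdot\nabla\xi+O(\delta^3)\quad\text{in }C^\infty.
\]
We have $\int\bar\rho\,\xi_3=0$ and $\int\bar\rho\,\xi\cdot\nabla\xi_3=-\int\bar\rho'\xi_3^2$. Thus $E(0)=\frac12\delta^2\mathcal W(\xi)+O(\delta^3)$, which is negative for all small $\delta>0$.

(3) For $\mu=\mu_c$ we have $\mathcal W\geq0$. Lemma \ref{A1}(2) with $\gamma=0$ then gives $\mu_c^2\kappa^2\geq4g\max\bar\rho'$. For the converse, take $\mu=1$. The functions $\beta_k$ of the appendix satisfy $\beta_k''=-\kappa^2\beta_k$ and $\beta_k'^2=\kappa^2(1-\beta_k^2)$. By \eqref{hardy},
\[
\int_0^1\beta_k^2\big(|\varphi'|^2+|k|^2|\varphi|^2\big)\geq\int_0^1\Big(\frac{\kappa^2}4+\Big(|k|^2-\frac{3\kappa^2}4\Big)\beta_k^2\Big)|\varphi|^2\geq\frac{\kappa^2}4\int_0^1|\varphi|^2,
\]
because $|k|\geq2\pi$. Now \eqref{modes} gives $\mu_c^2\kappa^2\leq4g\max\bar\rho'$. \qed

\section{Local well-posedness}\label{S4}

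\begin{pro}\label{Ploc}
Let the data be smooth, with $\rho^0>0$ on $\overline\Omega$ and with $v^0$, $M^0$ divergence-free and tangent to $\partial\Omega$. Then \eqref{mhd} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|(\rho,v,M)\|_{W^{1,\infty}}+\|\nabla P\|_{L^\infty}$ is unbounded on this interval.
\end{pro}
\begin{proof}
This is the classical local theory of ideal MHD; see Secchi \cite{Se}. We recall the argument in order to include damping, gravity and the continuation criterion. Here $\nabla$ and $\dv$ are three-dimensional.

For $U=(\rho,v,M)\in H^r$, $r\geq3$, with $v$ and $M$ tangent to the walls, define $\nabla P$ by
\[
\dv(\rho^{-1}\nabla P)=\Sigma-\int\Sigma,\qquad \partial_3P|_{\partial\Omega}=-g\rho,
\]
where $\Sigma=\partial_i(M_j/\rho)\partial_jM_i-\partial_iv_j\partial_jv_i$. Let $\Lambda$ bound $\|(U,1/\rho)\|_{W^{1,\infty}}+\|\nabla P\|_{L^\infty}$. The Neumann estimate for the Laplacian and Moser's inequalities give
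\[
\|\nabla P\|_{H^r}\leq C(\Lambda)\big(1+\|U\|_{H^r}+\|\nabla P\|_{H^{r-1}}\big).
\]
The last term is absorbed by interpolation.

With $\nabla P$ as a source, the evolution equations form a symmetric hyperbolic system whose boundary matrix vanishes. So no boundary terms arise in the energy estimates, and
\[
\|U(t)\|_{H^r}\leq C(\Lambda)\Big(\|U(0)\|_{H^r}+\int_0^t(1+\|U\|_{H^r})\Big).
\]
The usual linear iteration is bounded in $H^r$ and contracts in $H^1$ for a short time. It preserves tangency, because $(v_3,M_3)$ solves a homogeneous system on each wall. For the limit,
\[
\int\Sigma=\int\big(\dv(M/\rho)\dv M-(\dv v)^2\big).
\]
Hence $(\dv v,\dv M)$ solves a homogeneous linear symmetric system with zero data, and vanishes. Uniqueness follows from the $H^1$ estimate for differences. The $H^r$ estimate, valid for every $r\geq3$, gives smoothness and the continuation criterion, since the range of $\rho$ is preserved.
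\end{proof}

\appendix
\section{Analytic tools}

For $k\in2\pi\mathbb Z^2\setminus\{0\}$, put $\beta_k=k\cdot m/|k|$. Let $\xi$ be admissible, and let $\varphi_k$ be the horizontal Fourier coefficients of $\xi_3$. Then $\varphi_0=0$ and $ik\cdot\hat\xi_\h(k)=-\varphi_k'$. Hence
\begin{equation}\label{modes}
\int|\bar M\cdot\nabla\xi|^2\geq\sum_{k\neq0}\int_0^1\beta_k^2\big(|\varphi_k'|^2+|k|^2|\varphi_k|^2\big),
\end{equation}
with equality when $\xi_\h$ is a horizontal gradient. For $\varphi\in H^1_0(0,1)$, expanding $\int_0^1|\beta_k\varphi'+\frac12\beta_k'\varphi|^2\geq0$ gives
\begin{equation}\label{hardy}
\int_0^1\beta_k^2|\varphi'|^2\geq\int_0^1\Big(\frac14\beta_k'^2+\frac12\beta_k\beta_k''\Big)|\varphi|^2.
\end{equation}
The second part of the next lemma is Suydam's necessary condition \cite{Su,GP}.

\begin{lem}\label{A1}
(1) If $\theta'\neq0$ on $[0,1]$, then $\|\xi_3\|_{L^2}\lesssim\|\bar M\cdot\nabla\xi\|_{L^2}$ for admissible $\xi$.

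(2) If \eqref{H} holds with some $\gamma\geq0$, then
\begin{equation}\label{suydam}
g\bar\rho'+\gamma\leq\tfrac14|m|^2\theta'^2\quad\text{on }[0,1].
\end{equation}
\end{lem}
\begin{proof}
(1) The vectors $m$ and $m'$ are linearly independent, so $\beta_k^2+\beta_k'^2\geq c>0$ uniformly in $k$. As $\beta_k''$ is uniformly bounded,
\[
\tfrac14\beta_k'^2+\tfrac12\beta_k\beta_k''+C\beta_k^2\geq c'>0
\]
for a large $C$. Now use \eqref{modes} and \eqref{hardy}.

(2) By the equality case of \eqref{modes}, for every $k\neq0$ and $\varphi\in C_c^\infty(0,1)$,
\begin{equation}\label{one}
\int_0^1\beta_k^2\big(|\varphi'|^2+|k|^2|\varphi|^2\big)\geq\int_0^1(g\bar\rho'+\gamma)|\varphi|^2.
\end{equation}
Call $y_0\in(0,1)$ resonant if $\beta_k(y_0)=0$ for some $k$. At such a point $\beta_k'^2=|m|^2\theta'^2$. Insert $\varphi((y-y_0)/r)$ into \eqref{one} and let $r\to0$:
\[
(|m|^2\theta'^2)(y_0)\int_{\mathbb R}z^2|\varphi'|^2dz\geq(g\bar\rho'(y_0)+\gamma)\int_{\mathbb R}|\varphi|^2dz.
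\]
The infimum of the quotient of the two integrals is Hardy's constant $1/4$. So \eqref{suydam} holds at $y_0$.

On an open interval without resonant points, $m$ has a constant irrational direction. By Dirichlet's theorem, $k\cdot m\to0$ uniformly on this interval along a sequence of nonzero $k$. Then \eqref{one} gives $g\bar\rho'+\gamma\leq0$ there. Thus \eqref{suydam} holds on a dense set, and hence everywhere.
\end{proof}

Let $K(t,\lambda)$ solve $K_{tt}+aK_t+\lambda^2K=0$ with $K(0,\lambda)=0$ and $K_t(0,\lambda)=1$. The system $\phi_t=\chi$, $\chi_t+a\chi=-\lambda^2\phi$ has the fundamental matrix
\[
\begin{pmatrix}K_t+aK&K\\-\lambda^2K&K_t\end{pmatrix}.
\]

\begin{lem}\label{A2}
(1) Let $\mathsf K$ be $\lambda^j$ times an entry of the first row, with $0\leq j\leq3$, or $\lambda^{j-2}$ times an entry of the second row, with $2\leq j\leq3$. Then, for real $\lambda$ and $t\geq0$,
\begin{equation}\label{kernel}
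|\mathsf K|+\langle t\rangle^{-1/2}|\partial_\lambda\mathsf K|\lesssim(1+|\lambda|)^4\langle t\rangle^{-j/2}.
\end{equation}

(2) Suppose that on $[t_0,t]\subset[0,\infty)$
\begin{equation}\label{osc}
\phi_t=\chi+f_0,\qquad \chi_t+a\chi=\varrho^{-1}D^2\phi+Df_1+f_2.
\end{equation}
Let $\mathsf N_n$ be one of the norms $\|\cdot\|_n$, $|\cdot|_n$, $[\cdot]_n$. Then, for $j=0,1,2$,
\begin{align*}
\mathsf N_n(D^j\phi(t))\lesssim{}&\langle t-t_0\rangle^{-j/2}\,\mathsf N_{n+5}\big((\phi,\chi)(t_0)\big)\\
&+\int_{t_0}^t\Big(\langle t-t'\rangle^{-j/2}\mathsf N_{n+5}(f_0,f_2)+\langle t-t'\rangle^{-(j+1)/2}\mathsf N_{n+5}(f_1)\Big)dt'.
\end{align*}
The norm $\mathsf N_n(\chi(t))$ obeys the same bound with $j=2$.
\end{lem}
\begin{proof}
(1) Let $r_\pm=-a/2\pm\sqrt{a^2/4-\lambda^2}$, so that $K=(e^{r_+t}-e^{r_-t})/(r_+-r_-)$. For $|\lambda|\geq a/4$, the functions $K$, $K_t$ and their $\lambda$-derivatives are $O((1+|\lambda|)e^{-ct})$. For $|\lambda|\leq a/4$, the roots are smooth and separated, $r_-\leq-a/2$, and $-r_+$ is comparable to $\lambda^2$. It remains to use $|\lambda|^je^{-c\lambda^2t}\lesssim\langle t\rangle^{-j/2}$.

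(2) Take the Fourier series in $x$ and put $\lambda=k\cdot m(y)/\sqrt{\varrho(y)}$. Then $D$ becomes $i\sqrt\varrho\,\lambda$, and $|\lambda|+|\partial_y\lambda|\lesssim|k|$. Apply Duhamel's formula and (1). In the norm $[\cdot]_n$, a $y$-derivative of the kernel costs $\langle t-t'\rangle^{1/2}\leq1/s(t)$. For a $y$-derivative of the source we use $s(t)\leq s(t')$.
\end{proof}

\end{document}
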